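\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ku}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Wc}{\mathcal W}
\newcommand{\toba}{\mathcal B}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tor}{\operatorname{Tor}}
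\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Pointed Hopf algebras of finite growth]{On the Noetherianity of pointed Hopf algebras of finite Gelfand--Kirillov dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Gilmartin asked whether affine Hopf algebras of finite Gelfand--Kirillov dimension are Noetherian. In \texttt{arXiv:2608.15856} this was proved for pointed Hopf algebras of diagonal type in characteristic $0$, assuming an affine diagram and excluding certain Dynkin diagrams. We remove both assumptions and allow any characteristic. We also treat arbitrary braidings over abelian or torsion-free groups, hence all pointed Hopf domains, and finite groups whose commutator subgroup is a $p$-group (in characteristic $0$ or $p$). The key step is that a Nichols algebra of diagonal type over $\overline{\F}_p$ with polynomial growth is finite-dimensional. No classification result is used.
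\end{abstract}

\maketitle

\section{Introduction}

In this paper $\ku$ is an algebraically closed field of any characteristic. Affine means finitely generated as an algebra, and Noetherian means Noetherian on both sides. The letter $H$ stands for a pointed Hopf algebra and $\Gamma$ for $G(H)$. The coradical filtration gives $\gr H\simeq R\#\ku\Gamma$, where $R$ is the diagram of $H$ and $V=R^1$ is its infinitesimal braiding.

\begin{question}\label{q:BG}\cite{BG}
Is every affine Hopf algebra of finite Gelfand--Kirillov dimension Noetherian?
\end{question}

Andruskiewitsch, Heckenberger and Vendramin \cite[Theorem 38]{AHV} gave a positive answer for pointed $H$ when $\car\ku=0$ and
\begin{itemize}
\item $R$ is affine,
\item $V$ is of diagonal type, and
\item no component of the Dynkin diagram of $V$ is a point with label $\pm1$, or is of Cartan type $A_\theta$ or $D_\theta$ with label $-1$.
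\end{itemize}
Their proof rests on the computer-assisted theorem of Angiono and Garc\'ia Iglesias \cite{AGI} and on the determination of eminent pre-Nichols algebras \cite{ASa,AC,Ca}. We drop the first and third conditions and weaken the second as follows.

\begin{definition}\label{def:adm}
For $V\in\yd{\ku\Gamma}$, let $\Gamma_V$ be the image in $GL(V)$ of the group generated by $\supp V$. We call $V$ \emph{admissible} if one of the following holds:
\begin{enumerate}[label=\rm(\alph*)]
\item $\Gamma_V$ is abelian;
\item $\car\ku=p>0$ and $[\Gamma_V,\Gamma_V]$ is a $p$-group;
\item $\car\ku=0$, $\Gamma_V$ is finite, and $[\Gamma_V,\Gamma_V]$ is a $p$-group for some prime $p$.
\end{enumerate}
\end{definition}

Every $V$ of diagonal type satisfies (a). Indeed, if $c(x_i\otimes x_j)=q_{ij}x_j\otimes x_i$, then each $g$ occurring in the coaction of $x_i$ acts on $x_j$ by $q_{ij}$. Condition (a) also allows Jordan blocks, and we do not assume that $V$ is finite-dimensional.

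\begin{theorem}\label{thm:main}
Let $H$ be an affine pointed Hopf algebra with $\GK H<\infty$. If its infinitesimal braiding is admissible, then $H$ is Noetherian.
\end{theorem}

\begin{cor}\label{cor:groups}
An affine pointed Hopf algebra $H$ with $\GK H<\infty$ is Noetherian in each of the following cases:
\begin{enumerate}[label=\rm(\roman*)]
\item its infinitesimal braiding is of diagonal type, or $G(H)$ is abelian;
\item $G(H)$ is torsion-free, for instance if $H$ is a domain;
\item $G(H)$ is finite, its commutator subgroup is a $p$-group, and $\car\ku\in\{0,p\}$.
\end{enumerate}
\end{cor}

For admissible $V$ we also obtain the implication (5a)$\Rightarrow$(5b) of \cite[Conjecture 5]{AHV}.

\begin{theorem}\label{thm:post}
Every affine pre-Nichols or post-Nichols algebra of an admissible $V$ that has finite $\GK$ is Noetherian.
\end{theorem}

All these results are deduced from a statement in positive characteristic.

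\begin{theorem}\label{thm:charp}
Let $V$ be a finite-dimensional braided vector space of diagonal type over $\overline{\F}_p$. If $\GK\toba(V)<\infty$, then $\dim\toba(V)<\infty$.
\end{theorem}

The lack of a result of this kind was pointed out in \cite[\S7]{HMV}. By \cite[Theorem 31]{AHV}, in characteristic $0$ a Noetherian Nichols algebra of a finite-dimensional semisimple Yetter--Drinfeld module has a finite root system. So Theorem \ref{thm:post} has the following consequence.

\begin{cor}\label{cor:roots}
Let $\car\ku=0$, and let $V$ be finite-dimensional, semisimple and admissible. If $\GK\toba(V)<\infty$, then the root system of $V$ is finite.
\end{cor}

For diagonal type this is the theorem of \cite{AGI}, conjectured in \cite{AAH1} and proved in rank two in \cite{AAH2}. The present proof needs no computer and no case analysis.

Several ideas are borrowed. Reduction modulo $p$, followed by the filtration attached to a normal $p$-subgroup, comes from \cite{HMV,AHV2}. The iterated degenerations in Section \ref{sec:pre} are a variant, designed to preserve finite generation, of the construction of the core in \cite{AHV}. Counting square-free monomials is a device from \cite{AAH1}. Lemma \ref{lem:casimir} follows Kac's proof of the denominator identity \cite{Kac}.

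Section \ref{sec:prel} collects general facts. Theorem \ref{thm:charp} is proved in Section \ref{sec:diag}, Theorem \ref{thm:post} in Section \ref{sec:pre}, and Theorem \ref{thm:main} in Section \ref{sec:pointed}. We do not settle Question \ref{q:BG} for all pointed Hopf algebras; Section \ref{sec:open} describes what is missing.

\subsection*{Conventions}
We write $\F=\overline{\F}_p$, and $A^+$ for the augmentation ideal of $A$. For Nichols algebras and related notions we follow \cite{HS}.

\section{Preliminaries}\label{sec:prel}

Passing to an associated graded algebra does not increase $\GK$ \cite[Lemma 6.5]{KL}. An affine connected graded algebra $A$ has finite $\GK$ if and only if $\sum_{j\le n}\dim A^j$ is bounded by a polynomial in $n$.

\begin{lemma}\label{lem:lift}
Let $A$ be an $\N_0$-graded algebra with finite-dimensional components. Then $A$ is Noetherian in each of the following cases.
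\begin{enumerate}[label=\rm(\roman*)]
\item There is a graded ideal $I$ such that $\bigcap_nI^n=0$ and $\gr_IA=\bigoplus_n I^n/I^{n+1}$ is Noetherian.
\item There is a homogeneous normal element $u$ of positive degree such that $A/(u)$ is Noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to check the ascending chain condition on graded one-sided ideals. In (i), taking $\gr_I$ preserves their Hilbert series, hence strict inclusions. Part (ii) is \cite[Lemma 8.2]{ATV}.
\end{proof}

If $A$ is a connected graded Hopf algebra in $\yd{\ku\Gamma}$ and $I$ is a graded Hopf ideal, then $\gr_IA$ is again such a Hopf algebra. In particular $\gr^+A:=\gr_{A^+}A$ is a pre-Nichols algebra of $A^+/(A^+)^2$.

\begin{prop}\label{prop:free}\cite[Proposition 3.6]{AAGMV}
A connected Hopf algebra $B$ in $\yd{\ku\Gamma}$ is a free left and right module over each right coideal subalgebra. If $T$ is a quotient Hopf algebra of $B$, then $K={}^{\operatorname{co}T}B$ is a right coideal subalgebra and $B/BK^+=T$.
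\end{prop}

\begin{prop}\label{prop:grana}\cite[Theorem 2.2]{Gr}, \cite[\S1.10]{HS}
If $c^2=\id$ on $V\otimes W$, then $\toba(V\oplus W)\simeq\toba(V)\otimes\toba(W)$.
\end{prop}

\begin{lemma}\label{lem:indep}
Let $B$ be a connected Hopf algebra in $\yd{\ku\Gamma}$, and let $w_1,\dots,w_n$ be linearly independent $\Gamma$-homogeneous primitive elements. Then the $2^n$ products $w_{i_1}\cdots w_{i_r}$, $i_1<\dots<i_r$, are linearly independent.
\end{lemma}

\begin{proof}
Using the coradical filtration, we may assume that $B$ is graded and $w_i\in B^1$. Let $g$ be the $\Gamma$-degree of $w_n$. Choose $\phi\in B^*$, supported on $B^1_g$, with $\phi(w_n)=1$ and $\phi(w_i)=0$ for $i<n$. Then $\partial=(\id\otimes\phi)\Delta$ satisfies $\partial(ab)=a\,\partial(b)+\partial(a)(g\cdot b)$. Hence $\partial(a+bw_n)=b$ for all $a,b$ in the subalgebra generated by $w_1,\dots,w_{n-1}$. The claim follows by induction.
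\end{proof}

The next lemma is close to \cite[Theorem 2.6]{A}.

\begin{lemma}\label{lem:locfin}
Let $B$ be as in Lemma \ref{lem:indep}. If $\Gamma$ is finitely generated and $\GK B\#\ku\Gamma<\infty$, then $\Gamma$ acts locally finitely on the primitive elements of $B$.
\end{lemma}

\begin{proof}
Let $\Sigma=\Sigma^{-1}\ni1$ be a finite generating set of $\Gamma$. Suppose that $w$ is a homogeneous primitive element with $\dim\ku\Gamma\cdot w=\infty$. The spans of the sets $\Sigma^i\cdot w$ increase strictly, so there are $g_i\in\Sigma^i$ such that the elements $w_i=g_iwg_i^{-1}$ are linearly independent. Let $Y$ be the span of $\Sigma\cup\{w\}$. Lemma \ref{lem:indep} gives $\dim Y^{n^2+2n}\ge2^n$ for all $n$, a contradiction.
\end{proof}

\section{Nichols algebras of diagonal type in positive characteristic}\label{sec:diag}

In this section the field is $\F$, and $V$ has a basis $x_1,\dots,x_\theta$ with braiding matrix $(q_{ij})$. Let $\Lambda=\Z^\theta$, with standard basis $\alpha_1,\dots,\alpha_\theta$ and $\ell^1$-norm $|\cdot|$. Let $\chi$ be the bicharacter of $\Lambda$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$. All $q_{ij}$ are roots of unity. We fix a multiple $N\ge3$ of $p$ and of their orders.

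\subsection{Exponents and bases}
The $\Lambda$-graded Hilbert series of $\toba(V)$ has a unique expansion
\[
\ch\toba(V)=\prod_{0\ne\gamma\in\N_0^\theta}(1-t^\gamma)^{-m_\gamma},\qquad m_\gamma\in\Z .
\]
Put $m_{-\gamma}=m_\gamma$, and let $m$ vanish on the rest of $\Lambda$. Set $\Phi=\{\gamma: m_\gamma\ne0\}$ and $\Phi^+=\Phi\cap\N_0^\theta$.

By Kharchenko's theorem \cite{Kh}, $\toba(V)$ has an ordered set of homogeneous generators $u$, of degrees $\gamma_u$ and heights $h_u\in\{2,3,\dots,\infty\}$, such that the ordered monomials with exponents less than the heights form a basis. A finite $h_u$ is the order of $\chi(\gamma_u,\gamma_u)$ times a power of $p$. Thus for $\gamma\in\N_0^\theta$,
\[
m_\gamma=\#\{u:\gamma_u=\gamma\}-\#\{u:h_u\gamma_u=\gamma\}.
\]
In particular $\Phi$ is finite if $\dim\toba(V)<\infty$, and
\begin{equation}\label{eq:neg}
m_\gamma<0\ \Longrightarrow\ \gamma\in\ell\Lambda\text{ for some prime }\ell\mid N.
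\end{equation}
If $J$ generators have $|\gamma_u|\le n$, their square-free monomials are $2^J$ independent elements of degree at most $nJ$. Hence $\GK\toba(V)<\infty$ implies
\begin{equation}\label{eq:log}
\#\{\gamma\in\Phi:|\gamma|\le n\}=O(\log n).
\end{equation}

We recall reflections, see \cite[\S13.4, \S15.1]{HS}. For an ordered basis $\Pi=(\beta_1,\dots,\beta_\theta)$ of $\Lambda$, let $V_\Pi$ be the braided vector space with matrix $r_{ij}=\chi(\beta_i,\beta_j)$ and generators of degrees $\beta_i$. The reflection $\Pi'$ of $\Pi$ at $i$ replaces $\beta_i$ by $-\beta_i$, and $\beta_j$ by $\beta_j+c_{ij}\beta_i$ for $j\ne i$, where
\[
c_{ij}=\min\{n\ge0:(1+r_{ii}+\dots+r_{ii}^n)(1-r_{ii}^nr_{ij}r_{ji})=0\}.
\]
This minimum always exists over $\F$. It is the same for $\Pi$ and $\Pi'$, and it is zero exactly when $r_{ij}r_{ji}=1$. There is a $\Lambda$-graded space $K_i$ with
\[
\ch\toba(V_\Pi)=\ch K_i\cdot\frac{1-t^{h\beta_i}}{1-t^{\beta_i}},\qquad
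\ch\toba(V_{\Pi'})=\ch K_i\cdot\frac{1-t^{-h\beta_i}}{1-t^{-\beta_i}},
\]
where $h$ is the order of $r_{ii}$, or $h=p$ if $r_{ii}=1$.

Call $\Pi$ a \emph{base} if it is obtained from $(\alpha_1,\dots,\alpha_\theta)$ by a sequence of reflections. By the last formulas, for every base $\Pi$ we have $\Pi\subset\Phi\subset\N_0\Pi\cup-\N_0\Pi$ and
\begin{equation}\label{eq:base}
\ch\toba(V_\Pi)=\prod_{\gamma\in\Phi\cap\N_0\Pi}(1-t^\gamma)^{-m_\gamma}.
\end{equation}
A reflection changes the \emph{positive system} $\Phi\cap\N_0\Pi$ only by changing the sign of $\beta_i$ and $h\beta_i$. A base is determined, up to order, by its positive system. For $\Pi_0\subset\Pi$, the exponents of the Nichols algebra of the corresponding subspace of $V_\Pi$ are the $m_\gamma$ with $\gamma\in\Z\Pi_0$.

If $\Phi$ is finite, we may reflect at members lying in $\Phi^+$ until none is left. This writes $\ch\toba(V)$ as a finite product of polynomials. Therefore
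\begin{equation}\label{eq:finite}
\dim\toba(V)<\infty\iff\Phi\text{ is finite}.
\end{equation}

\subsection{The denominator}
Write $f=1/\ch\toba(V)=\sum_\beta f_\beta t^\beta$. For $\beta=\sum b_i\alpha_i$, set $\rho(\beta)=\prod_iq_{ii}^{b_i}$ and $Q(\beta)=\chi(\beta,\beta)\rho(\beta)^{-1}$. Note that $Q(\beta)$ depends only on $\beta$ modulo $N\Lambda$.

\begin{lemma}\label{lem:casimir}
If $f_\beta\ne0$, then $Q(\beta)=1$.
\end{lemma}

\begin{proof}
Let $L=\toba(V)\#\F\Lambda$, with group-likes $g_\alpha$, graded by $\deg x_i=\alpha_i$ and $\deg g_\alpha=0$. Its antipode satisfies $S^2(x_i)=q_{ii}^{-1}x_i$. Consider the $\N_0^\theta$-graded modules $M\in\yd{L}$ with finite-dimensional components such that, for $v\in M_\beta$, one has $g_\alpha v=\chi(\alpha,\beta)v$ and the component of $\delta(v)$ in $\F\Lambda\otimes M$ is $g_\beta\otimes v$.

The map $\upsilon(v)=S(v_{(-1)})v_{(0)}$ satisfies
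\[
\upsilon(av)=S\big(a_{(1)}v_{(-1)}S(a_{(3)})\big)a_{(2)}v_{(0)}=S^2(a)\upsilon(v),\qquad a\in L.
\]
So the operator $\Omega$ given by $\rho(\beta)\upsilon$ on $M_\beta$ is $L$-linear. Let $M'$ be the nonzero component of $M$ of lowest total degree. For $v\in M'\cap M_\beta$ we have $\delta(v)=g_\beta\otimes v$, hence $\Omega v=Q(\beta)^{-1}v$.

We claim that if $\Omega=\id$ on $M$, then $f\cdot\ch M$ is supported on $\{Q=1\}$. This is true for $\ch M'$. The induced module $\widetilde M=L\otimes_{\F\Lambda}M'$, with coaction
\[
a\otimes v\mapsto a_{(1)}g_\beta S(a_{(3)})\otimes(a_{(2)}\otimes v),\qquad v\in M'\cap M_\beta,
\]
belongs to our class. It has $\Omega=\id$ because it is generated by $M'$. The action $\psi:\widetilde M\to M$ is a morphism in $\yd L$, bijective in the lowest degree, and
\[
f\cdot\ch M=\ch M'-f\cdot\ch\ker\psi+f\cdot\ch\operatorname{coker}\psi .
\]
The kernel and cokernel have $\Omega=\id$ and begin in higher degree than $M$. Iterating proves the claim in each degree. Now take $M=\F$.
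\end{proof}

\subsection{Reduction to rank two}
Let $\Wc$ be the group of all $w\in GL(\Lambda)$ with $w\equiv1\bmod N$ and $m\circ w=m$. It is torsion-free by Minkowski's lemma.

\begin{lemma}\label{lem:rank}
Assume that $\Phi$ is infinite and satisfies \eqref{eq:log}, and that $\Phi\cap\Z\Pi_0$ is finite for every proper subset $\Pi_0$ of a base. Then $\theta=2$, and there is $w\in\Wc$ with eigenvalues $\lambda^{\pm1}$, $\lambda>1$, such that $\Phi$ is a finite union of $w$-orbits.
\end{lemma}

\begin{proof}
Clearly $\theta\ge2$.

\emph{Step 1: every $w\in\Wc\setminus\{1\}$ has an eigenvalue of modulus greater than $1$, and has only finitely many infinite orbits in $\Phi$.}
Since $w$ has infinite order, some $\alpha_i$ has an infinite orbit. If all eigenvalues had modulus at most $1$, then $|w^k\alpha_i|$ would grow polynomially in $k$, against \eqref{eq:log}. Each infinite orbit has at least $\log n/\log\|w\|-O(1)$ elements of norm at most $n$, so \eqref{eq:log} bounds the number of such orbits.

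\emph{Step 2.}
For a base $\Pi$, let $C_\Pi=\{x\in\Hom(\Lambda,\R):x\ge0\text{ on }\Pi\}$, and let $X=\bigcup_\Pi C_\Pi$. We show that $X\setminus\{0\}$ is open. Let $0\ne x\in C_\Pi$. The set $\Phi\cap\ker x$ lies in the span of the members of $\Pi$ killed by $x$, so it is finite. Hence $x$ lies in $C_{\Pi'}$ for only finitely many bases $\Pi'$. Given $y$, reflect repeatedly at members $\beta$ with $x(\beta)=0$ and $y(\beta)<0$. The process stops at one of these bases $\Pi'$, with $y\ge0$ on the members killed by $x$. On the other members $x$ is positive. So $y\in C_{\Pi'}$ if $y$ is close enough to $x$.

\emph{Step 3.}
Let $\Lambda_I$ be spanned by the $\alpha_i$, $i\in I$, where $I$ is a set of $\theta-2$ indices. We show that $\Lambda_I$ is spanned by a subset of $\Pi$ for infinitely many bases $\Pi$. Let $P$ be the plane of all $x$ vanishing on $\Lambda_I$. Call $x\in P$ generic if $\Lambda\cap\ker x=\Lambda_I$. If a generic $x$ lies in $C_\Pi$, then the members of $\Pi$ killed by $x$ span $\Lambda_I$. By Step 2, the generic points of $P\cap X$ are dense in $P\cap X$.

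If there were only finitely many such bases, $P\cap X$ would thus be closed. Since $P\setminus\{0\}$ is connected, Step 2 would give $P\subset X$. In particular, the functional that is $0$ on $\alpha_i$ for $i\in I$ and $-1$ on the other $\alpha_j$ would lie in some $C_\Pi$. It is negative on $\Phi^+\setminus\Lambda_I$, while the positive system of $\Pi$ differs from $\Phi^+$ by a finite set. Then $\Phi$ would be finite, a contradiction.

\emph{Step 4.}
By Step 3 there are bases $\Pi\ne\Pi'$ that are congruent modulo $N$ and in which $\Lambda_I$ is spanned by the members in the same positions. Their braiding matrices agree. By \eqref{eq:base}, the map $w_I$ with $w_I\Pi=\Pi'$ belongs to $\Wc\setminus\{1\}$. It permutes the finite spanning set $\Phi\cap\Lambda_I$ of $\Lambda_I$, so it is the identity on $\Lambda_I$ by Minkowski's lemma.

By Step 1, after squaring $w_I$, its two remaining eigenvalues are $\lambda^{\pm1}$, where $\lambda>1$ is a real quadratic unit. The corresponding eigenlines are irrational and span a rational plane $E$ complementary to $\R\Lambda_I$. The orbit of any $\gamma\in\Lambda\setminus\Lambda_I$ is infinite and accumulates, in projective space, exactly at these two lines. By Step 1, $\Phi\setminus\Lambda_I$ is a finite union of orbits. Hence the two eigenlines are the limit directions of $\Phi$ and do not depend on $I$.

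If $\theta\ge3$, take a second set $I'\ne I$. The eigenvalues of $w_I$ and $w_{I'}$ on a common eigenline in $E$ are units of the same real quadratic field. Hence $w_I^a=w_{I'}^b$ on $E$ for some nonzero integers $a,b$. Both maps are the identity modulo $E$, so $w_I^aw_{I'}^{-b}$ is unipotent. By Step 1 it equals $1$. Comparing fixed spaces gives $\Lambda_I=\Lambda_{I'}$, which is false. So $\theta=2$, and we take $w=w_\emptyset$.
\end{proof}

\subsection{Rank two}
The next lemma shows that the factors of $f$ are too sparse to cancel an entire residue class.

\begin{lemma}\label{lem:two}
In the situation of Lemma \ref{lem:rank}, every class in $\Lambda/N\Lambda$ contains some $\beta$ with $f_\beta\ne0$.
\end{lemma}

\begin{proof}
Let $\Lambda^*=\Hom(\Lambda,\Z)$ and $T=\frac1N\Lambda^*/\Lambda^*$. Let $\gamma_1,\dots,\gamma_r$ represent the $w$-orbits in $\Phi$, and put $m_o=m_{\gamma_o}$. We have $|w^k\gamma_o|\asymp\lambda^{|k|}$. So the product for $f$ converges in the open unit bidisc, and for $x\in\Hom(\Lambda,\R)$ and $\epsilon>0$ the number $f(x,\epsilon)=\sum_\beta f_\beta e^{2\pi ix(\beta)-\epsilon|\beta|}$ satisfies
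\begin{equation}\label{eq:logf}
2\log|f(x,\epsilon)|=\sum_{o=1}^rm_o\sum_{k\in\Z}\log\big|1-e^{2\pi ix(w^k\gamma_o)-\epsilon|w^k\gamma_o|}\big|.
\end{equation}
If $f_\beta=0$ for all $\beta\equiv\beta_0\bmod N$, then
\begin{equation}\label{eq:relation}
\sum_{\sigma\in T}e^{-2\pi i\sigma(\beta_0)}f(x+\sigma,\epsilon)=0\qquad\text{for all }x,\epsilon.
\end{equation}
We shall find $x$ and $\epsilon$ for which one term of this sum dominates the others.

\emph{Step 1: weights.}
For $\sigma\in T$, let $\kappa(\sigma)$ be the sum of the $m_o$ with $\sigma(\gamma_o)\in\Z$. Thus
\[
\kappa(\sigma)=\frac1N\sum_om_o\sum_{n=0}^{N-1}e^{2\pi i\sigma(n\gamma_o)}.
\]
Consider the Fourier coefficient of $\kappa$ at the character $e^{2\pi i\sigma(\alpha_j)}$. By \eqref{eq:neg}, no orbit with $m_o<0$ contributes to it, whereas the orbit of $\alpha_j$ does. So it is positive for $j=1,2$, and $\kappa$ has no nonzero period.

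Let $\tau_1,\dots,\tau_s\in\frac1N\Lambda^*$ represent the elements of $T$. The linear forms $y\mapsto\sum_jy_j\kappa(\sigma+\tau_j)$, $\sigma\in T$, are then pairwise distinct. Hence we can fix positive integers $\ell_1,\dots,\ell_s$ such that the numbers
\[
\kappa^*(\sigma)=\sum_j\ell_j^2\,\kappa(\sigma+\tau_j),\qquad\sigma\in T,
\]
are pairwise distinct.

\emph{Step 2: the point.}
Put $\tau_0=\tau_s$, $\tau_{s+1}=\tau_1$, and $v_j=\tau_{j+1}-\tau_j\ne0$ for $0\le j\le s$. Write $v_j=v_j^++v_j^-$ with $v_j^\pm\circ w=\lambda^{\pm1}v_j^\pm$. As the eigenlines of $w$ are irrational, $v_j^\pm(\gamma_o)\ne0$ for all $j$ and $o$. For a large integer $L$, set
\[
M=L\sum_j\ell_j,\qquad k_0=-M,\qquad k_j=k_{j-1}+2\ell_jL,
\]
so that $k_s=M$, and take
\[
\epsilon=\lambda^{-M},\qquad x=\tau_0+\sum_{j=0}^s\lambda^{-k_j}v_j^+ .
\]
Since $w\equiv1\bmod N$, we have $\lambda^nv_j^+\equiv v_j-\lambda^{-n}v_j^-$ modulo $\Lambda^*$ for all $n\in\Z$. Therefore, for $k_{j-1}\le k<k_j$ and $\sigma\in T$,
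\[
(x+\sigma)(w^k\gamma_o)\equiv(\sigma+\tau_j)(\gamma_o)+e_k\bmod\Z,\qquad
e_k=a\lambda^{k_{j-1}-k}+b\lambda^{k-k_j},
\]
where
\[
a=-\sum_{n<j}\lambda^{k_n-k_{j-1}}v_n^-(\gamma_o),\qquad b=\sum_{n\ge j}\lambda^{k_j-k_n}v_n^+(\gamma_o).
\]
As $L\to\infty$, $a$ and $b$ tend to the nonzero limits $-v_{j-1}^-(\gamma_o)$ and $v_j^+(\gamma_o)$.

\emph{Step 3: the estimate.}
All implied constants are independent of $L$ and $k$. For bounded $\delta>0$ we have
\[
|1-e^{2\pi iy-\delta}|\asymp\operatorname{dist}(y,\Z)+\delta.
\]
We apply this to \eqref{eq:logf} at $x+\sigma$, where $\delta=\epsilon|w^k\gamma_o|\asymp\lambda^{|k|-M}$. The terms with $k\notin[-M,M)$ contribute $O(1)$ in total. Every other term is $O(L)$.

For $k_{j-1}\le k<k_j$, put $d(k)=\min(k-k_{j-1},k_j-k)$. Then $\delta=O(\lambda^{-d(k)})$. Apart from boundedly many $k$ near the ends and the midpoint of this interval, we have $|e_k|\asymp\lambda^{-d(k)}$ and $|e_k|<1/(2N)$. For these $k$ the logarithm equals $-d(k)\log\lambda+O(1)$ if $(\sigma+\tau_j)(\gamma_o)\in\Z$, and it is $O(1)$ otherwise. The sum of $d(k)$ over the interval is $(\ell_jL)^2$. Adding up,
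\[
2\log|f(x+\sigma,\epsilon)|=-\kappa^*(\sigma)L^2\log\lambda+O(L).
\]
For large $L$, the term of \eqref{eq:relation} with the least $\kappa^*(\sigma)$ is larger in modulus than the sum of the others. So \eqref{eq:relation} is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
By \eqref{eq:finite}, it suffices to show that \eqref{eq:log} forces $\Phi$ to be finite. We use induction on $\theta$. Suppose that $\Phi$ is infinite. Condition \eqref{eq:log} passes to subsets of bases, so Lemma \ref{lem:rank} applies and $\theta=2$. By Lemmas \ref{lem:casimir} and \ref{lem:two}, $q_{12}q_{21}=Q(\alpha_1+\alpha_2)=1$. Then $\toba(V)\simeq\toba(\F x_1)\otimes\toba(\F x_2)$ is finite-dimensional, a contradiction.
\end{proof}

\subsection{Repeated vertices}
Call two members $\beta,\beta'$ of a base \emph{twins} if $\chi(\beta,\cdot)=\chi(\beta',\cdot)$ and $\chi(\cdot,\beta)=\chi(\cdot,\beta')$.

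\begin{lemma}\label{lem:twins}
If $\dim\toba(V)<\infty$ and $\alpha_1,\dots,\alpha_4$ are twins, then $q_{1j}q_{j1}=1$ for all $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:finite} there are only finitely many bases. Suppose first that some base contains three twins with label $q=\chi(\beta,\beta)$ of order $n\ge3$. Among them $r_{ii}=q$, $r_{ij}r_{ji}=q^2$ and $c_{ij}=n-2$. A reflection at any of the three preserves these data. So these reflections act as the Weyl group of the $3\times3$ Cartan matrix with all off-diagonal entries $2-n\le-1$. That group is infinite, which is impossible. Thus three twins in a base always have $q^2=1$. This proves the claim for $j\le4$.

Now suppose that $q_{15}q_{51}\ne1$. Reflect alternately at $5$ and at all of $1,\dots,4$. The members $\beta_1,\dots,\beta_4$ remain twins. By the first paragraph, $c_{ij}=0$ among them. Moreover $r_{15}r_{51}$ remains different from $1$. With $\eta=\frac12(\beta_1+\dots+\beta_4)$, the two operations are
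\[
(\eta,\beta_5)\mapsto(\eta+2c\beta_5,-\beta_5),\qquad(\eta,\beta_5)\mapsto(-\eta,\beta_5+2c'\eta),
\]
with $c,c'\ge1$ depending on the step. The coordinate sums $u_k$ of the successive new vectors satisfy $u_{k+1}=2c_ku_k-u_{k-1}$ with $c_k\ge1$, starting from $u_0=-2$ and $u_1=1$. They increase strictly, so there are infinitely many bases, a contradiction.
\end{proof}

\section{Pre-Nichols algebras}\label{sec:pre}

\subsection{Diagonal type in positive characteristic}
In this subsection $G$ is a finite abelian group of order prime to $p$. Objects of $\yd{\F G}$ are vector spaces graded by $G\times\widehat G$, and we call this degree the \emph{type}. The braiding is given by a bicharacter $\chi$ on types.

\begin{lemma}\label{lem:sym}
Let $Z$ be an affine connected graded Hopf algebra in $\yd{\F G}$ with $\GK Z<\infty$ and $c^2=\id$ on $Z\otimes Z$. Then $Z$ is Noetherian.
\end{lemma}

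\begin{proof}
By Lemma \ref{lem:lift}(i) we may replace $Z$ by $\gr^+Z$, so that $Z$ is generated by $U^1=Z^1$. Let $U^{n+1}\subset Z^{n+1}$ be spanned by the braided commutators $[x,u]_c$ with $x\in U^1$ and $u\in U^n$. Since $c^2=\id$, every $U^n$ consists of primitive elements.

If all $U^n$ were nonzero, Lemma \ref{lem:indep} would give $2^n$ independent elements of degree at most $n(n+1)/2$, for every $n$. Hence $\bigoplus_nU^n$ is finite-dimensional. Choose a basis of it that is homogeneous for degree and type, and list it by decreasing degree. Each basis element is normal modulo the ideal generated by the earlier ones, and together they generate $Z^+$. Now apply Lemma \ref{lem:lift}(ii) repeatedly.
\end{proof}

\begin{prop}\label{prop:diag}
Let $B$ be a pre-Nichols algebra of a finite-dimensional $V\in\yd{\F G}$. If $\GK B<\infty$, then $B$ is Noetherian.
\end{prop}

\begin{proof}
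We call the given degree on $B$ the \emph{weight}. It is inherited by all the objects below. Let $\mathsf A$ be the group generated by the types occurring in $V$, and let
\[
\mathsf A_0=\{a\in\mathsf A:\chi(a,b)\chi(b,a)=1\text{ for all }b\in\mathsf A\}.
\]
Here $\ch$ denotes the Hilbert series for type and weight, an element of $\Z[\mathsf A][[t]]$.

\emph{Step 1: degenerations.}
We construct pre-Nichols algebras $B_j$ of finite-dimensional objects $V_j$ with $\ch B_j=\ch B$, starting from $B_0=B$ and $V_0=V$. Given $B_j$, let $I_j$ be the kernel of $B_j\to\toba(V_j)$, and put $B_{j+1}=\gr^+(\gr_{I_j}B_j)$. This is a pre-Nichols algebra of
\[
V_{j+1}=V_j\oplus I_j/(B_j^+I_j+I_jB_j^+).
\]
Since $\GK\toba(V_j)<\infty$, Theorem \ref{thm:charp} shows that $I_j$ has finite codimension. So $I_j$ is finitely generated and $\dim V_{j+1}<\infty$. By Lemma \ref{lem:lift}(i), it suffices to show that some $B_j$ is Noetherian.

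Suppose that $I_j\ne0$, and let $n_j$ be its lowest weight. The weight $n_j$ part of $I_j$ embeds in the second summand of $V_{j+1}$. Hence $\toba(V_{j+1})$ and $B$ have the same dimension in all weights at most $n_j$. It follows that $\ch\toba(V_j)\to\ch B$ coefficientwise.

\emph{Step 2: almost all new generators have type in $\mathsf A_0$.}
By Lemma \ref{lem:twins}, a type outside $\mathsf A_0$ occurs at most three times in $V_j$. As $\mathsf A$ is finite, there is $e$ such that $V_j=V_e\oplus C_j$ for all $j\ge e$, where the types of $C_j$ lie in $\mathsf A_0$. Put $D=B_e$ and $T=\toba(V_e)$. By Proposition \ref{prop:grana} and Step 1,
\[
\ch D/\ch T=\lim_j\ch\toba(C_j)\in\Z[\mathsf A_0][[t]].
\]
Let $K={}^{\operatorname{co}T}D$. By Proposition \ref{prop:free}, homogeneous lifts of a basis of $T$ form a finite basis of the right $K$-module $D$. Thus $\ch K=\ch D/\ch T$. So $K$ lies in the span $D_{\mathsf A_0}$ of the elements with type in $\mathsf A_0$.

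\emph{Step 3: a Hopf subalgebra of finite index.}
Let $Z$ be the sum of all subcoalgebras of $D$ that are graded by weight and type and lie in $D_{\mathsf A_0}$. Products of such subcoalgebras are of the same kind, so $Z$ is a graded Hopf subalgebra. Since $K$ is a right coideal contained in $D_{\mathsf A_0}$, we have $\Delta(K)\subset K\otimes D_{\mathsf A_0}$. Therefore
\[
(\Delta\otimes\id)\Delta(K)\subset K\otimes D_{\mathsf A_0}\otimes D.
\]
The middle tensor factors span the subcoalgebra generated by $K$, so $K\subset Z$. Hence $D$ is a finite right $Z$-module. Applying the antipode, it is also a finite left $Z$-module.

As $D$ is free over $Z$, we have $\Tor_1^Z(\F,\F)\simeq\Tor_1^D(\F,D\otimes_Z\F)$. This space is finite-dimensional, because $D\otimes_Z\F$ is a finite-dimensional graded module and $\Tor_1^D(\F,\F)\simeq V_e$. So $Z$ is affine. By Lemma \ref{lem:sym}, $Z$ is Noetherian, and hence so is $D$.
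\end{proof}

\subsection{Admissible braidings}
We return to the field $\ku$ and an arbitrary group $\Gamma$.

\begin{prop}\label{prop:adm}
Let $V\in\yd{\ku\Gamma}$ be admissible. Let $W\in\yd{\ku\Gamma}$ be finite-dimensional, with a filtration whose layers are subquotients of the tensor algebra $T(V)$. Then every pre-Nichols algebra $B$ of $W$ with $\GK B<\infty$ is Noetherian.
\end{prop}

\begin{proof}
Let $\Gamma_1$ be the finitely generated group generated by $\supp W$, and regard $B$ as a Hopf algebra in $\yd{\ku\Gamma_1}$. Let $\Gamma_0\subset\Gamma_1$ be the kernel of the action on $V$. Then $\Gamma_1/\Gamma_0$ embeds in $\Gamma_V$, and $\Gamma_0$ acts unipotently on $W$.

\emph{Step 1: a lattice.}
Any homomorphism from a subring of $\ku$ to $\F$ extends to a valuation ring $\Oc$ of $\ku$, with kernel the maximal ideal \cite[Theorem 5.21]{AM}. We choose $p$, $\Oc$ and a $\Gamma_1$-stable, $\Gamma_1$-graded lattice $W_\Oc\subset W$. Fix a homogeneous basis of $W$.

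In cases (a) and (b) of Definition \ref{def:adm}, the matrix entries of the elements of $\Gamma_1$ in this basis lie in a finitely generated subring of $\ku$. This subring maps to $\overline{\F}_p$ for some prime $p$, which equals $\car\ku$ if the latter is positive. Extend this map, and let $W_\Oc$ be the $\Oc$-span of the basis.

In case (c), extend $\Z\to\overline{\F}_p$ for the given $p$. The generators of $\Gamma_1$ have finite conjugacy classes, so its centre has finite index and is finitely generated. All eigenvalues of $\Gamma_1$ on $W$ are roots of unity, so its elements act by operators integral over $\Oc$. Hence the image of $\Oc\Gamma_1$ in $\operatorname{End}W$ is a finite $\Oc$-module. Let $W_\Oc$ be the $\Oc\Gamma_1$-module generated by the basis.

\emph{Step 2: reduction modulo $p$.}
Let $B_\Oc$ be the $\Oc$-subalgebra of $B$ generated by $W_\Oc$. Finitely generated torsion-free $\Oc$-modules are free. So $B_\Oc^n$ is free of rank $\dim B^n$, and $B_\F=\F\otimes_\Oc B_\Oc$ is a pre-Nichols algebra of $W_\F=\F\otimes_\Oc W_\Oc$ with the Hilbert series of $B$.

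If $Y$ is a graded one-sided ideal of $B$, then $Y\cap B_\Oc^n$ is a direct summand of $B_\Oc^n$. Thus $Y$ reduces to a one-sided ideal of $B_\F$ with the same Hilbert series. It therefore suffices to show that $B_\F$ is Noetherian.

The image $G$ of $\Gamma_1$ in $GL(W_\F)$ is finite, being a finitely generated linear group over $\F$. We view $B_\F$ as a Hopf algebra in $\yd{\F G}$. The image of $\Gamma_0$ is unipotent, hence a normal $p$-subgroup of $G$. By admissibility, $[G,G]$ is a $p$-group. So $G$ has a normal Sylow $p$-subgroup $P$, and $G_0=G/P$ is abelian of order prime to $p$.

\emph{Step 3: removing $P$.}
Let $E=B_\F\#\F G$, and let $J$ be the kernel of $E\to\F G_0$. This is a graded Hopf ideal. Its degree zero part is nilpotent, so $\bigcap_nJ^n=0$. Also $J^2$ contains all elements of degree at least $2$, so $\dim J/J^2<\infty$.

The graded Hopf algebra $\gr_JE$ is generated by $\F G_0$ and $J/J^2$. Hence $\gr_JE\simeq B'\#\F G_0$, where $B'$ is a pre-Nichols algebra of a finite-dimensional object of $\yd{\F G_0}$, and $\GK B'<\infty$. By Proposition \ref{prop:diag}, $B'$ is Noetherian. Then $\gr_JE$ is Noetherian, and so is $E$ by Lemma \ref{lem:lift}(i). Finally $B_\F$ is Noetherian, since $E$ is free over it on both sides.
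\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:post}]
Let $A$ be the algebra in question. It is a quotient or a subobject of $T(V)$ in $\yd{\ku\Gamma}$, and $W=A^+/(A^+)^2$ is finite-dimensional. Proposition \ref{prop:adm} applies to $\gr^+A$, and Lemma \ref{lem:lift}(i) concludes the proof.
\end{proof}

\section{Pointed Hopf algebras}\label{sec:pointed}

The diagram of an affine pointed Hopf algebra need not be affine \cite[Examples 54 and 55]{AHV}. We avoid this difficulty by using a different filtration.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(H_n)$ be the coradical filtration of $H$. Choose a finite-dimensional subcoalgebra $D$ generating $H$, and set
\[
D_n=D\cap H_n,\qquad F_n=\sum_{r\ge0}\ \sum_{n_1+\dots+n_r\le n}D_{n_1}\cdots D_{n_r}\subset H_n .
\]
Then $(F_n)$ is an exhaustive algebra and coalgebra filtration. By \cite[Lemma 5.3.4]{Mo}, $F_0$ contains the coradical. So $F_0=\ku\Gamma$, and $\Gamma$ is generated by the finite set $\Gamma\cap D$. As $\GK\ku\Gamma<\infty$, Gromov's theorem shows that $\Gamma$ is nilpotent-by-finite, hence polycyclic-by-finite.

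The graded Hopf algebra $\gr_FH$ is affine by construction. It splits as $A\#\ku\Gamma$, where $A$ is a connected graded Hopf algebra in $\yd{\ku\Gamma}$ generated by finitely many $\Gamma$-orbits. Thus $W=A^+/(A^+)^2$ is a finitely generated $\ku\Gamma$-module. Let $B=\gr^+A$, a pre-Nichols algebra of $W$. Then
\[
\GK B\#\ku\Gamma\le\GK A\#\ku\Gamma\le\GK H<\infty .
\]
By Lemma \ref{lem:locfin}, $\dim W<\infty$. In particular $A$ is affine, and its homogeneous components are finite-dimensional.

We now compare $W$ with $V$. All $F_n$ and $H_m$ are subcoalgebras and $\ku\Gamma$-subbimodules of $H$. The multiplication and comultiplication of $H$ make $F_n/F_{n-1}$ and $H_m/H_{m-1}$ Hopf bimodules over $\ku\Gamma$. The first has a finite filtration with layers
\[
(F_n\cap H_m)/(F_{n-1}\cap H_m+F_n\cap H_{m-1}),\qquad0\le m\le n,
\]
and each layer is also a subquotient of $H_m/H_{m-1}$. Taking right coinvariants, $A^n$ has a finite filtration in $\yd{\ku\Gamma}$ whose layers are subquotients of the $R^m$. Since $R$ is coradically graded, $R^m$ embeds in $V^{\otimes m}$. So $W$ satisfies the hypothesis of Proposition \ref{prop:adm}.

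Therefore $B$ is Noetherian, and so is $A$ by Lemma \ref{lem:lift}(i). A skew group ring of a polycyclic-by-finite group over a Noetherian ring is Noetherian \cite[Theorem 1.5.12]{MR}. Hence $\gr_FH$ is Noetherian, and so is $H$ by \cite[Theorem 1.6.9]{MR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Cases (i) and (iii) are immediate from Theorem \ref{thm:main}. In case (ii), $\Gamma$ is finitely generated, as seen above, and $\GK R\#\ku\Gamma<\infty$. By Lemma \ref{lem:locfin}, every element of $\supp V$ has a finite conjugacy class. In a torsion-free group such elements form an abelian subgroup \cite[Lemma 4.1.6]{Pa}. So $V$ is admissible.
\end{proof}

\section{Open cases}\label{sec:open}

We have not proved Theorem \ref{thm:main} without the admissibility hypothesis. That hypothesis enters only in Proposition \ref{prop:adm}, where it leads to a braiding of diagonal type over $\overline{\F}_p$. For a simple Yetter--Drinfeld module there are no reflections to provide the periodicity exploited in Section \ref{sec:diag}. This suggests the following.

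\begin{problem}
Let $G$ be a finite group and let $V\in\yd{\F G}$ be finite-dimensional. Does $\GK\toba(V)<\infty$ imply $\dim\toba(V)<\infty$?
\end{problem}

A test case in characteristic $0$ is the class of transpositions in $\mathbb S_6$. Its Nichols algebras were recently shown to be infinite-dimensional \cite{FK}, and our results give no information on their growth. We also leave open the converse implication in \cite[Conjecture 5]{AHV}, that Noetherian post-Nichols algebras have finite $\GK$.

\end{document}
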